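\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{againE}{Theorem~\ref{thm:euclid}}
\newtheorem*{againA}{Theorem~\ref{thm:attr}}

\def\IS{\textsc{\#IS}}
\def\BIS{\textsc{\#BIS}}
\def\SAT{\textsc{\#Sat}}
\def\SR{\textsc{\#SR}}
\newcommand{\SRa}[1]{\textsc{\#$#1$-attribute SR}}
\newcommand{\SRe}[1]{\textsc{\#$#1$-Euclidean SR}}
\def\APeq{\equiv_\mathrm{AP}}
\def\APred{\leq_\mathrm{AP}}

\newcommand{\prob}[3]{\par\medskip\noindent
  \begin{tabular}{@{}lp{0.8\textwidth}@{}}
  \textit{Name.} & #1\\ \textit{Instance.} & #2\\ \textit{Output.} & #3
  \end{tabular}\par\medskip}

\title{A Short Proof of the Hardness of Approximately Counting Stable Roommate Assignments}
\author{Claude}
\date{Autonomous unpublished manuscript}

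\begin{document}
\maketitle

\begin{abstract}
We study the problem of \emph{approximately counting} stable roommate
assignments when the preference lists come from dot products (the
$k$-attribute model) or from distances (the $k$-Euclidean model). Chebolu,
Goldberg and Martin proved that this problem is equivalent, under
approximation-preserving reductions, to counting the independent sets of a
graph ($\IS$), for $k\geq 4$ in the first model and $k\geq 3$ in the second.
Hence it has no FPRAS unless NP=RP. We give a short, elementary proof. It uses
a single construction, in which the people are placed on two parallel lines,
and it finds the stable assignments directly from the definition of stability,
without rotations or Irving's algorithm. The proof also saves a dimension in
each model: it applies to the $3$-attribute and $2$-Euclidean models, for which
Chebolu, Goldberg and Martin obtained only $\BIS$-hardness.
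\end{abstract}

\section{Introduction}

In the \emph{stable roommate problem} there are an even number of people, and
each of them has a \emph{preference list} which ranks all of the others,
without ties. A \emph{matching} divides the people into pairs. Two people form
a \emph{blocking pair} if each would rather be with the other than with the
partner provided by the matching. A matching without blocking pairs is a
\emph{stable assignment}.

The problem was posed by Gale and Shapley~\cite{GS}, along with its bipartite
special case, the \emph{stable marriage problem}. Irving~\cite{Irving} showed
how to find a stable assignment, if there is one, in polynomial time. Counting
is harder: Irving and Leather~\cite{IL} proved that it is $\#P$-complete, even
for marriage instances. This leads to the question of whether the number of
stable assignments can be approximated, that is, whether it has a \emph{fully
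polynomial randomized approximation scheme} (FPRAS).

The question has been studied in two geometric models. In both, a person $X$
has a \emph{position} $\overline{X}\in\mathbb{R}^k$ and a \emph{preference}
$\widehat{X}\in\mathbb{R}^k$. In the \emph{$k$-attribute model}, considered by
Bhatnagar, Greenberg and Randall~\cite{BGR}, $X$ prefers $Y$ to $Z$ when
$\widehat{X}\cdot\overline{Y}>\widehat{X}\cdot\overline{Z}$. In the
\emph{$k$-Euclidean model}~\cite{BL,CGM1}, $X$ prefers $Y$ to $Z$ when
$|\widehat{X}-\overline{Y}|<|\widehat{X}-\overline{Z}|$. An instance is valid
only if these rules produce no ties. We take coordinates to be rational
numbers, written in binary.

Chebolu, Goldberg and Martin~\cite{CGM1} showed that approximately counting
stable marriages in the $3$-attribute and $2$-Euclidean models is equivalent to
$\BIS$, the problem of counting independent sets in a bipartite graph. Cheng
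and Rosenbaum~\cite{CR} later gave another proof for the $k$-attribute model
with $k\geq 6$. The approximation complexity of $\BIS$ is still open
(see~\cite{LY}). For roommates, Chebolu, Goldberg and Martin~\cite{CGM2} showed
that the $4$-attribute and $3$-Euclidean models are as hard as counting
independent sets in an arbitrary graph. That result is the subject of this
paper. The relevant problems are as follows.

\prob{$\SR$.}{The preference lists of an even number of people.}{How many stable assignments there are.}

\prob{$\SRa{k}$ (respectively, $\SRe{k}$).}{Positions and preferences in $\mathbb{Q}^k$ for an even number of people, giving lists without ties in the $k$-attribute (respectively, $k$-Euclidean) model.}{How many stable assignments these lists have.}

\prob{$\IS$.}{A simple undirected graph $\Gamma$.}{How many independent sets $\Gamma$ has, with no restriction on their size.}

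\subsection{Our results}

The symbol $\APeq$ denotes equivalence under approximation-preserving
reductions (see Section~\ref{sect:AP}). We prove the following.

\begin{theorem}\label{thm:euclid}
$\IS \APeq \SRe{k}$ for $k\geq 2$.
\end{theorem}

\begin{theorem}\label{thm:attr}
$\IS \APeq \SRa{k}$ for $k\geq 3$.
\end{theorem}

\begin{corollary}\label{cor:hard}
Each of $\SR$, $\SRe{k}$ for $k\geq 2$, and $\SRa{k}$ for $k\geq 3$ is complete
for $\#P$ under AP-reductions, and has no FPRAS unless NP=RP.
\end{corollary}

With $k\geq 3$ in Theorem~\ref{thm:euclid} and $k\geq 4$ in
Theorem~\ref{thm:attr}, these are the main results of~\cite{CGM2} (Theorems~1
and~2 and Corollary~3 there). The $2$-Euclidean and $3$-attribute cases are, to
our knowledge, new. They imply the two $\BIS$-hardness results of~\cite{CGM2}
(Theorems~5 and~6), which were proved by further constructions. We do not
consider lower dimensions; the $1$-attribute problem is solvable in polynomial
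time~\cite{CGM2}.

The proof in~\cite{CGM2} builds a four-dimensional instance from two
permutations of the edge labels of an auxiliary graph. It then follows Irving's
algorithm on this instance, determines all of the rotations and their order,
and applies Gusfield's structure theory~\cite{Gusfield}. The Euclidean model
needs a second embedding. Our proof uses none of these steps. Its main idea is
to index people by pairs $(v,w)$ of vertices, so that the geometry only has to
pick out \emph{groups} of people. If $P_{v,w}$ is attracted to the whole group
with first index~$w$, and $P_{w,v}$ is attracted to the whole group with first
index~$v$, then the only mutual attraction this creates is between $P_{v,w}$
and $P_{w,v}$. Picking out a group is easy to do in the plane.

Several ingredients come from earlier work. Representing a vertex by an even
cycle of people, and an edge by a potential blocking pair, goes back to Feder's
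reduction from vertex cover~\cite{Feder}. Longer cycles, with separate people
for separate edges, appear in~\cite{CGM2} and in the work of Cseh, Irving and
Manlove~\cite{CIM}. Our cycles of $P$ and $Q$ people are a variant of those
in~\cite{CGM2}, and we also take from there the idea of tolerating
unreciprocated entries (``noise'') in the lists. The passage from the Euclidean
model to the attribute model is the standard lifting to a paraboloid, used for
these models by K\"unnemann, Moeller, Paturi and Schneider~\cite{KMPS}. Our
contribution is the layout in Section~\ref{sect:points} and the resulting
direct proof.

\section{Approximation-preserving reductions}\label{sect:AP}

We use the framework of Dyer, Goldberg, Greenhill and Jerrum~\cite{DGGJ}. A
\emph{randomized approximation scheme} for $f$ is given an instance $x$ and a
tolerance $\varepsilon\in(0,1)$, and with probability at least $3/4$ it returns
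a value within a factor $e^{\varepsilon}$ of $f(x)$. It is an FPRAS if its
running time is polynomial in $|x|$ and $1/\varepsilon$. An
\emph{AP-reduction} from $f$ to $g$ is an oracle algorithm which is a
randomized approximation scheme for $f$ whenever its oracle is one for $g$. Its
running time, and the reciprocals of the tolerances it requests, must be
polynomial in $|x|$ and $1/\varepsilon$. We write $f\APred g$ if there is such
a reduction, and $f\APeq g$ if there are reductions in both directions.

Each of our reductions is a polynomial-time map between instances that
preserves the answer exactly, and any such map is an AP-reduction. We quote
only two results. In the second, $\SAT$ is the problem of counting the
satisfying assignments of a CNF formula.
\begin{enumerate}[(F1)]
\item Every problem in $\#P$ is AP-reducible to $\IS$~\cite{DGGJ}.
\item If $\SAT$ has an FPRAS, then NP=RP~\cite{Zuckerman}.
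\end{enumerate}
Our roommate problems lie in $\#P$, since the lists can be computed, and a
matching tested for stability, in polynomial time. By (F1), they are all
AP-reducible to $\IS$. So only the reductions \emph{from} $\IS$ are needed.

\section{A construction for the Euclidean model}\label{sect:construction}

This section proves our first theorem, which we recall here.

\begin{againE}
$\IS \APeq \SRe{k}$ for $k\geq 2$.
\end{againE}

Let $\Gamma=(V,E)$ be a graph with $V=\{1,\ldots,n\}$ and $n\geq 1$. We first
give two conditions on preference lists which ensure that stable assignments
correspond to independent sets of $\Gamma$. We then satisfy these conditions in
the plane. A complete example is in the appendix.

\subsection{Stable assignments and independent sets}\label{sect:cycles}

There are two people, $P_{v,w}$ and $Q_{v,w}$, for each $v\in V$ and each
$w\in\{0,1,\ldots,n\}$. The people with first index $v$ form the directed cycle
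\[
P_{v,0}\to Q_{v,0}\to P_{v,1}\to Q_{v,1}\to\cdots\to P_{v,n}\to Q_{v,n}\to P_{v,0}.
\]
Write $X^+$ for the successor of $X$ and $X^-$ for the predecessor of $X$, and
call these two people the \emph{neighbours} of $X$. Say that $X$ \emph{accepts}
another person $Y$ if $Y=X^-$ or $X$ prefers $Y$ to $X^-$. The two conditions
are these.
\begin{enumerate}[(G1)]
\item The first choice of each person $X$ is $X^+$.
\item Two people who are not neighbours accept each other if and only if they
are $P_{v,w}$ and $P_{w,v}$ for some edge $\{v,w\}\in E$.
\end{enumerate}

For $S\subseteq V$, let $M_S$ be the matching that pairs each $P_{v,w}$ with
his predecessor if $v\in S$, and with his successor if $v\notin S$. Each cycle
has even length at least~$4$, so it has exactly two perfect matchings. Thus the
$M_S$ are distinct, and they are precisely the matchings in which all partners
are neighbours.

\begin{lemma}\label{lem:bijection}
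If (G1) and (G2) hold, then the stable assignments are exactly the matchings
$M_S$ for which $S$ is an independent set of $\Gamma$.
\end{lemma}

\begin{proof}
Let $M$ be stable. Each person $X$ accepts his partner, since otherwise $X$ and
$X^-$ would form a blocking pair, by (G1). So partners accept each other, and
(G2) shows that every $Q$ person is matched to a neighbour. These neighbours
are $P$ people, and there are equally many $P$ people and $Q$ people, so this
accounts for everyone. Hence $M=M_S$ for some $S\subseteq V$.

Now consider any $M_S$. Each $X$ is matched to $X^+$ or $X^-$, so anyone whom
$X$ prefers to his partner is strictly above $X^-$ on his list. The members of
a blocking pair therefore accept each other, and neither is the predecessor of
the other. By (G2), the only candidates are the pairs $P_{v,w},P_{w,v}$ with
$\{v,w\}\in E$. In such a pair, each member ranks the other strictly between
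his own successor and predecessor. So the pair blocks exactly when both are
matched to their predecessors, that is, when $v,w\in S$.
\end{proof}

\subsection{Assigning position and preference points}\label{sect:points}

Let $h=3n+\frac12$ and $D=6n^3$. The positions are
\[
\overline{P}_{v,w}=(5nv+w,\ h)
\qquad\text{and}\qquad
\overline{Q}_{v,w}=(5nw+v,\ 0).
\]
So the $P$ people lie on an upper line, grouped by their first index, and the
$Q$ people lie on a lower line, grouped by their second index. On each line the
$x$-coordinates are distinct integers. A person's preference point is just to
the left of his successor, except that some of these points are then moved far
down:
\[
\widehat{X}=
\begin{cases}
\overline{X^+}-(\tfrac13,\,D) & \text{if $X=P_{v,w}$ and $\{v,w\}\notin E$,}\\[2pt]
\overline{X^+}-(\tfrac13,\,0) & \text{otherwise.}
\end{cases}
\]
Since $0$ is not a vertex, each $P_{v,0}$ falls under the first case. This
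completes the construction.

\subsection{Checking the preference lists}\label{sect:lists}

\begin{lemma}\label{lem:lists}
These points give preference lists which have no ties and satisfy (G1) and
(G2).
\end{lemma}

\begin{proof}
Let $\widehat{X}=(a,b)$. Then $a+\frac13$ is an integer and $b\in\{h,0,-D\}$.
Two people on the same line are not tied for $X$, because $2a$ is not an
integer. Exactly one of $b$ and $b-h$ is an integer, and the other is half of
an odd integer. So $9|\widehat{X}-\overline{Y}|^2$ is an integer for all $Y$ on
one of the lines and for no $Y$ on the other. Hence there are no ties.

The position of $X^+$ is on the line nearer to $\widehat{X}$, and its
horizontal distance from $\widehat{X}$ is $\frac13$, the least possible. This
gives (G1). For (G2) we make three observations.

\begin{enumerate}[(i)]
\item \emph{If $w<n$, then $Q_{v,w}$ accepts only his neighbours. Also,
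$Q_{v,n}$ accepts only $P_{v,0},\ldots,P_{v,n}$.}

The point $\widehat{Q}_{v,w}$ is on the upper line. If $w<n$, the predecessor
of $Q_{v,w}$ is at distance $\frac23$ from it, and only the successor is
closer. If $w=n$, the point is $(5nv-\frac13,h)$ and the predecessor is at
distance $n+\frac13$, while everyone other than $P_{v,0},\ldots,P_{v,n}$ is at
distance more than $3n$.

\item \emph{If $w\geq 1$, then among $Q_{v,0},\ldots,Q_{v,n}$ the person
$P_{v,w}$ accepts only his neighbours.}

These people lie on one line, and the horizontal distance from
$\widehat{P}_{v,w}$ to $\overline{Q}_{v,j}$ is $|5n(j-w)+\frac13|$. Its two
smallest values occur at $j=w$ and $j=w-1$.

\item \emph{$P_{v,w}$ accepts another person $P_{v',w'}$ if and only if
$\{v,w\}\in E$ and $v'=w$.}

Suppose that $\{v,w\}\notin E$. The $x$-coordinates of $\widehat{P}_{v,w}$ and
of the $Q$ people lie in $[0,6n^2]$. So the squared distance from
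$\widehat{P}_{v,w}$ to any $Q$ person is at most
\[
D^2+36n^4=D^2+6nD<(D+h)^2 .
\]
Thus $P_{v,w}$ ranks every $Q$ person above every $P$ person, and accepts no
$P$ person.

Suppose that $\{v,w\}\in E$. Then $w\geq 1$, the point $\widehat{P}_{v,w}$ is
on the lower line, and the predecessor $Q_{v,w-1}$ is at distance
$5n-\frac13$ from it. We have
\[
\overline{P}_{v',w'}-\widehat{P}_{v,w}=\bigl(5n(v'-w)+r,\ h\bigr),
\]
where $r=w'-v+\frac13$ satisfies $|r|<n$. If $v'=w$, this vector has length
less than $n+h<5n-\frac13$. If $v'\neq w$, it has length more than
$\sqrt{(4n)^2+(3n)^2}=5n$.
\end{enumerate}

By (i), a $Q$ person accepts a non-neighbour only when $Q_{v,n}$ accepts
$P_{v,w}$ with $0<w<n$, and by (ii) this is not reciprocated. By (iii), two
people $P_{v,w}$ and $P_{v',w'}$ accept each other exactly when $\{v,w\}\in E$,
$v'=w$ and $w'=v$. This gives (G2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
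The instance has $2n(n+1)$ people, and its coordinates are multiples of
$\frac16$ of absolute value $O(n^3)$, so it can be written down in polynomial
time. By Lemmas~\ref{lem:bijection} and~\ref{lem:lists}, it has exactly as many
stable assignments as $\Gamma$ has independent sets. Appending $k-2$ zeros to
every point does not change the lists, so $\IS\APred\SRe{k}$ for all $k\geq 2$.
The converse was noted in Section~\ref{sect:AP}.
\end{proof}

\section{Attribute model}

Our second theorem follows from the first.

\begin{againA}
$\IS \APeq \SRa{k}$ for $k\geq 3$.
\end{againA}

\begin{proof}
Given a $(k-1)$-Euclidean instance, assign to each person $X$ the position
vector $(\overline{X},|\overline{X}|^2)$ and the preference vector
$(2\widehat{X},-1)$ in $\mathbb{Q}^k$. Since
\[
(2\widehat{X},-1)\cdot(\overline{Y},|\overline{Y}|^2)
=|\widehat{X}|^2-|\widehat{X}-\overline{Y}|^2,
\]
this $k$-attribute instance has the same preference lists. So
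Theorem~\ref{thm:euclid} gives $\IS\APred\SRa{k}$, and the converse was noted
in Section~\ref{sect:AP}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hard}]
Writing out the lists of the instance from Section~\ref{sect:construction}
shows that $\IS\APred\SR$. Thus every problem in the corollary lies in $\#P$
and admits an AP-reduction from $\IS$. By (F1), it admits an AP-reduction from
every problem in $\#P$, including $\SAT$. Now apply (F2).
\end{proof}

\section*{Appendix --- An Example}

Let $\Gamma$ be the single edge $\{1,2\}$, so that $n=2$, $h=6.5$ and $D=48$.
The picture shows the twelve positions. The cross is $\widehat{P}_{2,1}$, and
$P_{2,1}$ accepts the people on or inside the dashed arc, which passes through
his predecessor $Q_{2,0}$.

\begin{center}
\begin{tikzpicture}[scale=0.5]
  \draw[gray] (0,0) -- (23.5,0);
  \draw[gray] (0,6.5) -- (23.5,6.5);
  \foreach \x in {1,2,11,12,21,22} \fill (\x,0) circle (0.13);
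  \foreach \x in {10,11,12,20,21,22} \fill (\x,6.5) circle (0.13);
  \node[below] at (1.5,-0.2) {\scriptsize $Q_{1,0}\ Q_{2,0}$};
  \node[below] at (11.5,-0.2) {\scriptsize $Q_{1,1}\ Q_{2,1}$};
  \node[below] at (21.5,-0.2) {\scriptsize $Q_{1,2}\ Q_{2,2}$};
  \node[above] at (11,6.7) {\scriptsize $P_{1,0}\ P_{1,1}\ P_{1,2}$};
  \node[above] at (21,6.7) {\scriptsize $P_{2,0}\ P_{2,1}\ P_{2,2}$};
  \node at (11.667,0) {\scriptsize $\times$};
  \draw[dashed] (21.333,0) arc (0:180:9.667);
\end{tikzpicture}
\end{center}

Here is each preference list, as far as its owner's predecessor. Braces enclose
the people who do not accept the owner in return.
\[
\begin{array}{c|l}
P_{1,0} & Q_{1,0}\ \{Q_{2,0}\,Q_{1,1}\,Q_{2,1}\}\ Q_{1,2}\\
P_{1,1} & Q_{1,1}\ \{Q_{2,1}\,Q_{2,0}\}\ Q_{1,0}\\
P_{1,2} & Q_{1,2}\ \{Q_{2,2}\}\ P_{2,1}\ \{P_{2,0}\,P_{2,2}\,Q_{2,1}\}\ Q_{1,1}\\
P_{2,0} & Q_{2,0}\ \{Q_{1,0}\,Q_{1,1}\,Q_{2,1}\,Q_{1,2}\}\ Q_{2,2}\\
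P_{2,1} & Q_{2,1}\ \{Q_{1,1}\}\ P_{1,2}\ \{P_{1,1}\,P_{1,0}\,Q_{1,2}\}\ Q_{2,0}\\
P_{2,2} & Q_{2,2}\ \{Q_{1,2}\}\ Q_{2,1}
\end{array}
\qquad
\begin{array}{c|l}
Q_{1,0} & P_{1,1}\ P_{1,0}\\
Q_{1,1} & P_{1,2}\ P_{1,1}\\
Q_{1,2} & P_{1,0}\ \{P_{1,1}\}\ P_{1,2}\\
Q_{2,0} & P_{2,1}\ P_{2,0}\\
Q_{2,1} & P_{2,2}\ P_{2,1}\\
Q_{2,2} & P_{2,0}\ \{P_{2,1}\}\ P_{2,2}
\end{array}
\]
The stable assignments are $M_\emptyset$, $M_{\{1\}}$ and $M_{\{2\}}$. The
matching $M_{\{1,2\}}$ is blocked by $P_{1,2}$ and $P_{2,1}$.

\end{document}
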